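\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Po}{\mathtt{P}}
\newcommand{\Bo}{\mathtt{B}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ipd}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
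\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\title{Shape independent estimates for Sobolev potentials\\ on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the best constants for potentials of closed differential forms depend on a bounded convex domain $\Omega\subset\R^n$, in every degree and in every Sobolev space $W^{k,p}$ with $k\in\mathbb N_0$ and $1<p<\infty$. Without boundary conditions there is no dependence: every closed form in $W^{k,p}$ has a potential in $W^{k+1,p}$ with a constant $C(n,k,p)$, however thin $\Omega$ is. With vanishing boundary values, the best constant for $\ell$--forms is comparable, for each $\Omega$, to an explicit quantity that compares the $(n-\ell+1)$--dimensional discs contained in $\Omega$ with the balls near them. We then prove shape independent estimates for all homogeneous elliptic operators with constant coefficients and, for large $k$, for all systems of constant rank over $\Cplx$.
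\end{abstract}

\section{Introduction}
\label{sec:intro}

Many stability proofs in fluid mechanics and electromagnetism rest on potentials that are one derivative smoother than their data. One writes a function as a divergence, or a solenoidal field as a curl, and controls the gradient of the potential. In terms of differential forms, one is given a closed $\ell$--form $u$ on $\Omega\subset\R^n$ and looks for an $(\ell-1)$--form $v$, with or without vanishing boundary values, such that
\begin{equation}
\label{eq:problem}
  \dd v=u,\qquad |v|_{W^{k+1,p}(\Omega)}\le C\,|u|_{W^{k,p}(\Omega)}.
\end{equation}
If $\Omega$ is star shaped with respect to a ball, such potentials are produced by the integral operator of Bogovski\u{\i} \cite{Bog} and by the regularized Poincar\'e operator. The theory of these operators for forms was developed in \cite{IL,MMM,CM}.

In the analysis of finite element methods \eqref{eq:problem} is used on every element or patch of a mesh, so one has to know how $C$ depends on $\Omega$. Let $R$ be the diameter of the domain and $\rho$ that of the ball. Dur\'an \cite{Dur} estimated the constant for the divergence. Guzm\'an and Salgado \cite{GuS}, whose work is our starting point, treated both operators in all degrees. For $k=0$ and $p=2$ they obtained the bound $R/\rho$, multiplied in some degrees by powers of the volume ratio and of its logarithm, and they outlined a program for higher order norms. Higher order bounds for the divergence are given in \cite{BM}. All these bounds degenerate on thin domains, and so they require shape regular meshes.

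For estimates that gain no derivative it is well known that convexity can replace shape regularity. This is so for the Poincar\'e inequality \cite{PW}, for the Bramble--Hilbert lemma \cite{Ver,DL}, and for the $L^2$ Poincar\'e--Friedrichs inequalities for forms \cite{Savo}; see \cite{CLV} for computable bounds in $L^p$. For \eqref{eq:problem} without boundary conditions we know of only three cases where the same was available. The case $\ell=1$ is trivial. If $\ell=n$ and $k=0$, one extends $u$ by zero. If $k=0$ and $p=2$, one can use Gaffney's inequality \cite{Mit}. The last argument concerns the potential of least $L^2$ norm, whose regularity is limited by edges and corners, so it does not reach general $k$ and $p$.

Our purpose is to settle the question for convex domains, for all $\ell\in\{1,\dots,n\}$, $k\in\mathbb N_0$ and $p\in(1,\infty)$. We prove three results.

First, \emph{without boundary conditions, \eqref{eq:problem} holds on every bounded convex domain with $C=C(n,k,p)$} (Theorem~\ref{thm:free}). Needles, plates and slivers are therefore no worse than balls, up to a fixed factor, and the same holds for their curved images. Convexity cannot be weakened to star shapedness (Remark~\ref{rem:nonconvex}).

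Second, with vanishing boundary values we find the order of the best constant on each convex domain. Let $a_j(K)$ be the largest radius of a $j$--dimensional disc in $K$. Then \emph{the best constant is bounded above and below by multiples, depending only on $n$, $k$ and $p$, of}
\begin{equation}
\label{eq:kappa}
  \kappa_\ell(\Omega)=\sup_{x\in\overline\Omega,\ t>0}\ \frac{a_{n-\ell+1}(\Omega\cap B(x,t))}{a_n(\Omega\cap B(x,t))}
\end{equation}
(Theorem~\ref{thm:zero}). For $\ell=n$ this quantity is comparable to $R/\rho$, the familiar rate for the divergence on elongated domains; compare \cite{Dur,CD}. In intermediate degrees, where for $k=0$ and $p=2$ the constants are equivalent to the Babu\v ska--Aziz constants of \cite{Cos}, we know of no earlier two--sided estimate. For instance, the constant for the curl in $\R^3$ stays bounded on thin square rods, but it blows up on thin plates and on rods that end in a sharp blade.

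Third, shape independence is not special to the exterior derivative. It holds for the Laplacian and every other homogeneous operator with constant coefficients and surjective symbol (Theorem~\ref{thm:elliptic}). For large $k$ it also holds for every operator of constant rank over $\Cplx$ (Theorem~\ref{thm:systems}). Estimates for such operators on a fixed domain have been studied in \cite{AH,AR,GS1}.

The usual reductions do not give the first result. An affine change of variables distorts the norms in \eqref{eq:problem}, and Sobolev functions cannot be extended with uniform bounds from a thin triangle even to the rectangle around it. We use instead the fact that Whitney's extension, which works in $W^{k,\infty}$, is insensitive to thinness. We truncate $u$ at every level of a maximal function of $\nabla^ku$, obtaining closed forms on all of $\R^n$ with bounded derivatives of order $k$. For such a form a potential can be built on a circumscribed box, by removing one direction at a time, beginning with the shortest. Truncation and extension of closed forms in Lebesgue spaces by Whitney's method are due to Schiffer \cite{Sch} and Gmeineder and Schiffer \cite{GS2}. We need a version of higher order that uses only averages over $\Omega$. Summing over levels is the classical route to atomic decompositions \cite[Chapter III]{Stein}; for atoms of exact forms see \cite{CMT}.

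We point out that our results concern the best constants in \eqref{eq:problem}, and not the norms of the classical integral operators, which serve only as building blocks. The potentials can be chosen to depend linearly on the data if $p=2$. We do not claim this for other $p$.

The paper is organized as follows. Section~\ref{sec:prelim} collects facts on convex sets and a procedure to glue local potentials. Potentials without and with boundary conditions are the subject of Sections~\ref{sec:free} and~\ref{sec:zero}. Section~\ref{sec:other} deals with other operators.

\section{Notation and preliminaries}
\label{sec:prelim}

A \emph{convex domain} is a nonempty, bounded, open, convex subset of $\R^n$. Throughout, $\Omega$ is a convex domain and $R=\diam(\Omega)$. We write $\Lambda^\ell$ for the alternating $\ell$--forms, $\dd$ for the exterior derivative and $\ipd$ for the interior product. Let $|\nabla^sw|$ be the Euclidean norm of the tensor of all derivatives of order $s$ of the coefficients of $w$. For a length $r>0$ we set
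\[
  |w|_{s,q,D}=\big\||\nabla^sw|\big\|_{L^q(D)},\qquad \|w\|_{s,q,D,r}=\sum_{j=0}^sr^j|w|_{j,q,D}.
\]
The space $W^{s,p}_0$ is the closure of $C_0^\infty$, and its elements are extended by zero. By $\Pol_s$ we denote the functions or forms with polynomial coefficients of degree at most $s$, with $\Pol_{-1}=\{0\}$. If $B$ is a ball, $NB$ is the concentric ball with $N$ times its radius.

The positive constants $C$ and $c$ depend only on $n$, on the orders of differentiation, on the Lebesgue exponents and, where a number $N$ appears in the hypotheses, on $N$. They never depend on a domain.

\subsection{Convex domains}

For $x\in\overline\Omega$ and $t>0$ let $\Omega(x,t)=\Omega\cap B(x,t)$. By convexity,
\begin{equation}
\label{eq:doubling}
  \Omega(x,Nt)\subset x+N\big(\Omega(x,t)-x\big),\qquad |\Omega(x,Nt)|\le N^n|\Omega(x,t)|,\qquad N\ge1.
\end{equation}
Hence Lebesgue measure on $\Omega$ is doubling with constant $2^n$. The maximal function
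\[
  Mg(x)=\sup_{t>0}\frac1{|\Omega(x,t)|}\int_{\Omega(x,t)}|g|,\qquad x\in\overline\Omega,
\]
is lower semicontinuous and satisfies $\|Mg\|_{L^p(\Omega)}\le C\|g\|_{L^p(\Omega)}$ for $p>1$; see \cite[Chapter I]{Stein}.

Let $K$ be a convex domain and $E_K$ the open ellipsoid of largest volume in $K$, with semiaxes $\alpha_1(K)\ge\dots\ge\alpha_n(K)$. By John's theorem \cite{Schn}, $E_K$ is unique and its dilation by the factor $n$ about its center contains $K$. Thus $K$ lies in a box $Q_K$ with half sides $n\alpha_j(K)$, and $|Q_K|\le C|K|$. The supremum $a_j(K)$ of the radii of the $j$--dimensional discs in $K$ is monotone under inclusion and scales like a length. For an ellipsoid it is the $j$th semiaxis, so that
\begin{equation}
\label{eq:axes}
  \alpha_j(K)\le a_j(K)\le n\,\alpha_j(K).
\end{equation}

\begin{lemma}[Friedrichs inequality in thin parts]
\label{lem:friedrichs}
Let $y\in\Omega$, and assume that $\Omega(y,2t)$ lies between two parallel hyperplanes at distance $b<t$. Then, for $w\in W_0^{s,p}(\Omega)$ and $0\le j\le s$,
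\[
  |w|_{j,p,\Omega(y,t)}\le b^{s-j}|w|_{s,p,\Omega(y,2t)}.
\]
\end{lemma}
\begin{proof}
Consider a chord of $\Omega$ that is orthogonal to the hyperplanes and meets $B(y,t)$. If it left $B(y,2t)$, it would contain a segment of length $t>b$ inside $\Omega(y,2t)$. Hence it lies in $\Omega(y,2t)$ and has length at most $b$. Apply the one dimensional Friedrichs inequality $s-j$ times on each such chord and integrate.
\end{proof}

\subsection{The Bogovski\u{\i} and regularized Poincar\'e operators}

Let $\theta\in C_0^\infty(\R^n)$. For a form $w$ of degree $j\ge1$ define
\begin{align*}
  \Po_\theta w(x)&=\int\theta(z)\int_0^1t^{j-1}(x-z)\ipd w(z+t(x-z))\,\dd t\,\dd z,\\
  \Bo_\theta w(x)&=\int G_j^\theta(x,y)\,(x-y)\ipd w(y)\,\dd y,\qquad
  G_j^\theta(x,y)=\int_1^\infty(t-1)^{n-j}t^{j-1}\theta(y+t(x-y))\,\dd t.
\end{align*}
Both operators are zero on $0$--forms. We set $\pi_\theta w=\int\theta w$ on $0$--forms and $\pi_\theta=0$ in positive degree. We shall use the following facts from \cite[Section 3]{CM}.

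\begin{theorem}[basic properties]
\label{thm:CM}
Assume that $\int\theta=1$.
\begin{enumerate}
\item On smooth forms, $\dd\Po_\theta+\Po_\theta\dd=I-\pi_\theta$.
\item If $\psi$ is smooth and compactly supported, then $\Bo_\theta\psi$ is smooth and supported in the convex hull of $\supp\psi\cup\supp\theta$. For smooth $w$ we have $\int\psi\wedge\Po_\theta w=\pm\int\Bo_\theta\psi\wedge w$, with a sign that depends only on the degrees.
\item If $B$ is a ball containing $\supp\theta$ and $1<p<\infty$, then $\Bo_\theta$ is bounded from $L^p(B)$ to $W_0^{1,p}(B)$.
\end{enumerate}
\end{theorem}

We adapt the weight to the shape of a convex domain $A$. Fix a radial, nonnegative $\hat\theta\in C_0^\infty(B(0,1))$ with integral one. Let $\Psi$ be an affine map of $B(0,1)$ onto $E_A$, and set $\theta_A=|\det\nabla\Psi|^{-1}\hat\theta\circ\Psi^{-1}$. Then $\theta_A\le C/|A|$. We write $\Po_A$, $\Bo_A$ and $\pi_A$ for the corresponding operators. The construction is natural under invertible affine maps $\Phi$, in the sense that
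\begin{equation}
\label{eq:natural}
  \Phi^*\Bo_A=\Bo_{\Phi^{-1}A}\,\Phi^*.
\end{equation}
Following \cite{Ver}, let $T_A^sw\in\Pol_s$ be determined by $\int\theta_A\,\partial^\beta(w-T_A^sw)=0$ for $|\beta|\le s$, and set $T_A^s=0$ for $s<0$. Since $\partial_\nu T_A^s=T_A^{s-1}\partial_\nu$, this operator preserves closed forms.

\begin{lemma}[estimates without gain]
\label{lem:nogain}
Let $A\subset K$ be convex domains with $\diam(K)\le Nr$, and let $q\in[1,\infty]$. If $q<\infty$, assume also that $|K|\le N|A|$. Then
\begin{align}
\label{eq:Pbound}
  \|\Po_Aw\|_{s,q,K,r}&\le Cr\|w\|_{s,q,K,r},\\
\label{eq:Tbound}
  \|w-T_A^{s-1}w\|_{s,q,K,r}&\le Cr^s|w|_{s,q,K}.
\end{align}
Moreover, if $v\in W^{k+1,q}(K,\Lambda^{\ell-1})$, then $v^\circ=v-T_A^kv+\Po_AT_A^{k-1}\dd v$ differs from $v$ by a closed element of $\Pol_k$, and
\begin{equation}
\label{eq:normalize}
  \|v^\circ\|_{k+1,q,K,r}\le C\big(r^{k+1}|v|_{k+1,q,K}+r\|\dd v\|_{k,q,K,r}\big).
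\end{equation}
\end{lemma}
\begin{proof}
For $f\ge0$ let $Hf(x)=\int_0^1\int\theta_A(z)f(z+t(x-z))\,\dd z\,\dd t$. Differentiating under the integral sign gives
\[
  |\nabla^j\Po_Aw|\le C\,H\big(r|\nabla^jw|+j|\nabla^{j-1}w|\big)\quad\text{in }K.
\]
The operator $H$ has norm one on $L^\infty(K)$. For $q<\infty$ use Jensen's inequality, and integrate first in $x$ when $t\ge1/2$ and first in $z$ when $t\le1/2$. This yields
\[
  \int_K(Hf)^q\le2^n\big(1+|K|\,\|\theta_A\|_{L^\infty}\big)\int_Kf^q,
\]
and \eqref{eq:Pbound} follows. For functions, $f-\pi_Af=\Po_A\dd f$, so \eqref{eq:Pbound} contains a Poincar\'e inequality. Applying it to the derivatives of $w-T_A^{s-1}w$ proves \eqref{eq:Tbound}.

Finally, $T_A^{k-1}\dd v=\dd T_A^kv$ is closed and of positive degree. Hence $\Po_AT_A^{k-1}\dd v$ is an element of $\Pol_k$ with the same exterior derivative as $T_A^kv$. Estimate \eqref{eq:normalize} follows from \eqref{eq:Pbound} and \eqref{eq:Tbound}.
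\end{proof}

\subsection{Gluing local operators}
\label{sub:gluing}

We begin with a standard covering.

\begin{lemma}[covering]
\label{lem:cover}
Let $G\subset\R^n$ be open, $N\ge1$, and let $h:G\to(0,\infty)$ have Lipschitz constant at most $1/(5N)$. There are balls $B_i=B(y_i,r_i)$, with $y_i\in G$ and $r_i=h(y_i)$, and a locally finite smooth partition of unity $\{\phi_i\}$ on $G$, with the following properties. The function $\phi_i$ vanishes outside $\frac34B_i$, and $|\nabla^s\phi_i|\le Cr_i^{-s}$. Each ball $NB_i$ meets at most $C$ of the balls $NB_{i'}$, and for these $r_i/2\le r_{i'}\le2r_i$.
\end{lemma}
\begin{proof}
Take a maximal disjoint family of balls $B(y,h(y)/8)$ with $y\in G$. By maximality the balls $\frac12B_i$ cover $G$. If $NB_i$ meets $NB_{i'}$, then $|r_i-r_{i'}|\le(r_i+r_{i'})/5$. This compares the radii, and a comparison of volumes bounds the number of such $i'$. Take cutoff functions that equal one on $\frac12B_i$ and divide by their sum.
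\end{proof}

Fix such a covering, and write $i'\sim i$ if $B_{i'}$ meets $B_i$. Suppose that we are also given points $z_i\in\overline\Omega$ with $|z_i-y_i|\le10r_i$. Define
\[
  A_i=\Omega(z_i,r_i),\qquad B_i^*=B(z_i,40r_i),\qquad K_i=\Omega\cap B_i^*,
\]
and abbreviate $\Po_i=\Po_{A_i}$, and likewise $\Bo_i$, $\pi_i$ and $\theta_i$. Clearly $B_i\subset B_i^*$. If $i'\sim i$, then $|z_i-z_{i'}|\le33r_i$, and \eqref{eq:doubling} gives
\begin{equation}
\label{eq:neighbors}
  A_{i'}\subset K_i\subset\Omega(z_{i'},150r_{i'})\subset z_{i'}+150(A_{i'}-z_{i'}).
\end{equation}
Consequently Lemma~\ref{lem:nogain} applies with $A=A_{i'}$ and $r=r_i$, both on $K=K_i$ for every $q$ and on $K=B_i^*$ for $q=\infty$.

We now combine the operators $\Po_i$. This is the \v Cech--de Rham argument \cite[\S\S8--9]{BT}, written in the form of the homological perturbation lemma \cite{Cra}. Let $X$ be the space of forms on $\R^n$ that are locally integrable together with their exterior derivative. By \eqref{eq:Pbound} on large balls and mollification, $\Po_i$ preserves $X$ and $\dd\Po_i+\Po_i\dd=I-\pi_i$ on $X$. A \emph{double form} is a sum of tensors $\psi\otimes b$, where $\psi$ is a smooth form on $G$ and $b\in X$, which is finite over each compact subset of $G$. On double forms we define
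\begin{align*}
  \dd_1(\psi\otimes b)&=\dd\psi\otimes b,& \dd_2(\psi\otimes b)&=(-1)^{\deg\psi}\psi\otimes\dd b,\\
  \cE(\psi\otimes b)&=\sum_i\phi_i\psi\otimes\pi_ib,& \cK(\psi\otimes b)&=(-1)^{\deg\psi}\sum_i\phi_i\psi\otimes\Po_ib,
\end{align*}
together with $\mathbf d=\dd_1+\dd_2$ and $\mm(\psi\otimes b)=\psi\wedge b$. Leibniz' rule reads $\mm\mathbf d=\dd\mm$. Since $\cK$ lowers the degree of the second factor, the sums
\[
  \cR=\sum_{\nu\ge0}(-\cK\dd_1)^\nu\cK,\qquad\cS=\cE\sum_{\nu\ge0}(-\dd_1\cK)^\nu
\]
are finite.

\begin{lemma}[homotopy formula]
\label{lem:homotopy}
We have $\mathbf d\cR+\cR\mathbf d=I-\cS$.
\end{lemma}
\begin{proof}
Let $\cU=I+\cK\dd_1$ and $\cV=I+\dd_1\cK$, so that $\cR=\cU^{-1}\cK=\cK\cV^{-1}$. We have $\dd_1^2=0$, $\dd_1\mathbf d+\mathbf d\dd_1=0$ and $\dd_2\cK+\cK\dd_2=I-\cE$. Therefore
\[
  \cU(\mathbf d\cR+\cR\mathbf d)\cV=\cU\mathbf d\cK+\cK\mathbf d\cV=\mathbf d\cK+\cK\mathbf d=\cU\cV-\cE.
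\]
The second factor of an element in the range of $\cE$ has degree zero, so $\cK\dd_1\cE=0$. Hence $\cU^{-1}\cE\cV^{-1}=\cE\cV^{-1}=\cS$.
\end{proof}

For $I=(i_0,\dots,i_\nu)$ let $\omega_I(\psi)=\phi_{i_\nu}\dd\big(\phi_{i_{\nu-1}}\cdots\dd(\phi_{i_0}\psi)\cdots\big)$. If $b$ has degree $j$, then
\begin{equation}
\label{eq:expansion}
\begin{aligned}
  \mm\cR(\psi\otimes b)&=\sum_{\nu<j}\ \sum_{I=(i_0,\dots,i_\nu)}\pm\,\omega_I(\psi)\wedge\Po_{i_\nu}\cdots\Po_{i_0}b,\\
  \mm\cS(\psi\otimes b)&=\sum_{I=(i_0,\dots,i_j)}\pm\,\omega_I(\psi)\,\pi_{i_j}\Po_{i_{j-1}}\cdots\Po_{i_0}b.
\end{aligned}
\end{equation}
On $B_i$ only tuples that consist of neighbors of $i$ contribute. If $\psi$ is $1$, $\phi_{i'}$ or $r_i\dd\phi_{i'}$, then
\begin{equation}
\label{eq:omega}
  |\nabla^s\omega_I(\psi)|\le Cr_i^{-\nu-s}\quad\text{in }B_i\cap G.
\end{equation}

\begin{lemma}[gluing]
\label{lem:gluing}
Assume that $B_i\subset G$ for all $i$. Let $b,b_i\in X$ have the same degree and satisfy $\dd b_i=\dd b$. There is a form $\eta$ on $G$ such that, with $\tilde b=b-\dd\eta$,
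\begin{align}
\label{eq:glue1}
  \|\eta\|_{s,q,D\cap B_i,r_i}&\le Cr_i\max_{i'\sim i}\|b-b_{i'}\|_{s,q,D,r_i},\\
\label{eq:glue2}
  \|\tilde b-b_i\|_{s,q,D\cap B_i,r_i}&\le C\max_{i'\sim i}\left(\|b_{i'}-b_i\|_{s,q,D,r_i}+\frac{|D|^{1/q}}{|K_i|}\int_{K_i}|b-b_{i'}|\right).
\end{align}
These estimates hold for all $i$ and $s$, both for $D=K_i$ with $q\in[1,\infty]$ and for $D=B_i^*$ with $q=\infty$.
\end{lemma}
\begin{proof}
Let $V=\sum_i\phi_i\otimes b_i$ and $W=1\otimes b-V=\sum_i\phi_i\otimes(b-b_i)$. Then $\mathbf dW=-\dd_1V$. With $\eta=\mm\cR W$, Lemma~\ref{lem:homotopy} gives
\[
  \tilde b=\mm V-\mm\cR\dd_1V+\mm\cS W.
\]
Over $B_i$ we have
\[
  V=1\otimes b_i+\sum_{i'\sim i}\phi_{i'}\otimes(b_{i'}-b_i),\qquad \dd_1V=\sum_{i'\sim i}\dd\phi_{i'}\otimes(b_{i'}-b_i).
\]
Insert these expressions in \eqref{eq:expansion} and use \eqref{eq:omega}. By \eqref{eq:Pbound} each Poincar\'e operator contributes a factor $Cr_i$. For the term $\mm\cS W$ we use \eqref{eq:Pbound} in $L^1(K_i)$, together with $|\pi_{i'}f|\le C|K_i|^{-1}\int_{K_i}|f|$.
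\end{proof}

Notice that \eqref{eq:glue2} requires no derivatives of $b$.

\section{Potentials without boundary conditions}
\label{sec:free}

In this section $\ell\in\{1,\dots,n\}$ and $k\in\mathbb N_0$ are fixed.

\subsection{Bounded data}

We first treat closed forms on the whole space with bounded derivatives of order $k$.

\begin{lemma}[potentials for bounded data]
\label{lem:box}
Let $K$ be a convex domain and $q\in(1,\infty)$. Let $w\in W^{k,\infty}_{\mathrm{loc}}(\R^n,\Lambda^\ell)$ be closed, with $|\nabla^kw|\le\lambda$. Then there is $v\in W^{k+1,q}_{\mathrm{loc}}(\R^n,\Lambda^{\ell-1})$ such that
\[
  \dd v=w\ \text{ in }\R^n,\qquad|v|_{k+1,q,K}\le C\lambda|K|^{1/q}.
\]
\end{lemma}
\begin{proof}
Since $K\subset Q_K$ and $|Q_K|\le C|K|$, we may assume that $K=\prod_j(-L_j,L_j)$ with $L_1\ge\dots\ge L_n$. By scaling, $L_n=1$ and $\lambda=1$. We argue by induction on $n$. There is nothing to prove when $n<\ell$.

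Let $\varrho$ be a radial mollifier supported in the unit ball, and $\Gamma$ the fundamental solution of $-\Delta$. By the mean value property, $\Gamma_0=\Gamma-\varrho*\Gamma$ is supported in the closed unit ball. Let $\dd^*$ be the codifferential and $v_1=\dd^*(\Gamma_0*w)$. Since $w$ is closed,
\[
  \dd v_1=-\Delta(\Gamma_0*w)=w-\varrho*w.
\]
Convolution with $\partial_i\partial_j\Gamma_0$ is $f\mapsto f-\varrho*f$ followed by two Riesz transforms, so it is bounded on $L^q(\R^n)$. In view of the support of $\Gamma_0$,
\[
  |v_1|_{k+1,q,K}\le C|w|_{k,q,2K}\le C|K|^{1/q}.
\]

The form $\tilde w=\varrho*w$ is smooth and closed, and $|\nabla^k\tilde w|+|\nabla^{k+1}\tilde w|\le C$. Write $x=(x',x_n)$ and set
\[
  v_2(x)=\int_0^{x_n}\mathbf e_n\ipd\tilde w(x',t)\,\dd t.
\]
As $|x_n|<1$ in $K$, we have $|\nabla^{k+1}v_2|\le C$ there. By Cartan's formula, $w'=\tilde w-\dd v_2$ is the pullback of $\tilde w$ under $x\mapsto(x',0)$. Thus $w'$ is a closed form on $\R^{n-1}$ with $|\nabla^kw'|\le C$. The induction hypothesis on $\prod_{j<n}(-L_j,L_j)$ provides a potential $v_3(x')$ of $w'$, and $v=v_1+v_2+v_3$ has the required properties.
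\end{proof}

\subsection{Truncation of closed forms}
\label{sub:truncation}

Let $u\in C_0^\infty(\R^n,\Lambda^\ell)$ be closed, and let $g$ be the restriction of $|\nabla^ku|$ to $\Omega$. We consider levels $\lambda>0$ for which the compact set
\[
  F_\lambda=\{x\in\overline\Omega:\ Mg(x)\le\lambda\}
\]
is not empty. Apply Lemma~\ref{lem:cover} with $G=\R^n\setminus F_\lambda$, $h=\frac1{10}\dist(\cdot,F_\lambda)$ and $N=2$. Let $z_i$ be a point of $F_\lambda$ nearest to $y_i$. We call this the \emph{covering at level $\lambda$}. The balls $2B_i$ lie in $G$ and have bounded overlap. Moreover,
\begin{equation}
\label{eq:level}
  \int_{K_i}g\le\lambda|K_i|,\qquad\text{and}\qquad|K_i|\le C|\Omega\cap2B_i|\ \text{ if }B_i\cap\Omega\ne\emptyset.
\end{equation}
The first inequality holds because $z_i\in F_\lambda$. For the second, take $x\in B_i\cap\Omega$ and notice that $K_i\subset\Omega(x,51r_i)$ and $\Omega(x,r_i)\subset2B_i$.

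We shall extend forms from $G$ by zero, using the following observation. Let $D$ be bounded and open, let $q<\infty$, and let $w$ be a form on $D\cap G$ with
\begin{equation}
\label{eq:zeroext}
  \sum_ir_i^{-sq}\|w\|_{s,q,D\cap B_i,r_i}^q<\infty.
\end{equation}
Then $\sum_i\phi_iw$ converges in $W^{s,q}(D)$. Hence the extension of $w$ by zero belongs to $W^{s,q}(D)$, and its derivatives of order at most $s$ vanish almost everywhere in $D\cap F_\lambda$.

\begin{proposition}[truncation]
\label{prop:truncation}
There is $\eta_\lambda\in W^{k+1,\infty}_{\mathrm{loc}}(\R^n,\Lambda^{\ell-1})$ with the following properties.
\begin{enumerate}
\item Its derivatives of order $0,\dots,k$ vanish on $F_\lambda$, and those of order $k+1$ vanish almost everywhere in $F_\lambda$.
\item The closed form $u_\lambda=u-\dd\eta_\lambda$ satisfies $|\nabla^ku_\lambda|\le C\lambda$ almost everywhere in $\R^n$.
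\item For $z\in F_\lambda$ and $t>0$ we have $\int_{\Omega(z,t)}|\eta_\lambda|\le C\lambda t^{k+1}|\Omega(z,t)|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:gluing} to the closed forms $b=u$ and $b_i=T_{A_i}^{k-1}u$. Let $\eta_\lambda$ be the resulting form $\eta$, extended by zero.

By \eqref{eq:glue1} and \eqref{eq:Tbound} on $B_i^*$,
\[
  \|\eta_\lambda\|_{k+1,\infty,B_i,r_i}\le Cr_i^{k+1}\big(|u|_{k,\infty,\R^n}+r_i|u|_{k+1,\infty,\R^n}\big).
\]
Thus \eqref{eq:zeroext} holds with $s=k+1$ on every ball. On bounded sets, $|\nabla^j\eta_\lambda|$ is at most a multiple of $\dist(\cdot,F_\lambda)^{k+1-j}$ for $j\le k+1$. This proves the regularity of $\eta_\lambda$ and the first assertion. The multiple depends on $u$, but it will not be used again.

For $i'\sim i$, estimates \eqref{eq:Tbound} and \eqref{eq:level} give
\begin{equation}
\label{eq:approx}
  \|u-b_{i'}\|_{k,1,K_i,r_i}\le C\lambda r_i^k|K_i|.
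\end{equation}
Hence there is a point of $K_i$ at which $\sum_{j\le k}r_i^j|\nabla^j(b_{i'}-b_i)|\le C\lambda r_i^k$. Since $b_{i'}-b_i\in\Pol_{k-1}$, Taylor's formula at this point shows that
\[
  \|b_{i'}-b_i\|_{k,\infty,B_i^*,r_i}\le C\lambda r_i^k.
\]
Here we have passed from $K_i$ to the full ball without paying for the ratio of their volumes. Now \eqref{eq:glue2} with $D=B_i^*$ yields $\|u_\lambda-b_i\|_{k,\infty,B_i,r_i}\le C\lambda r_i^k$, and so $|\nabla^ku_\lambda|\le C\lambda$ in $G$. Almost everywhere in $F_\lambda$ we have $|\nabla^ku_\lambda|=g\le Mg\le\lambda$. This proves the second assertion.

Finally, if $B_i$ meets $\Omega$, then \eqref{eq:glue1}, \eqref{eq:approx} and \eqref{eq:level} imply that
\[
  \int_{\Omega\cap B_i}|\eta_\lambda|\le C\lambda r_i^{k+1}|\Omega\cap2B_i|.
\]
If $B_i$ meets $\Omega(z,t)$, then $9r_i\le t$ and $2B_i\subset B(z,2t)$. Summing over these balls and using \eqref{eq:doubling} proves the third assertion.
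\end{proof}

The difference of two consecutive truncations has a potential that vanishes where the maximal function is small.

\begin{proposition}[potential for one level]
\label{prop:onelevel}
Let $q\in(1,\infty)$. There is $v_\lambda\in W^{k+1,q}(\Omega,\Lambda^{\ell-1})$ such that $\dd v_\lambda=u_{2\lambda}-u_\lambda$ in $\Omega$, $\nabla^{k+1}v_\lambda=0$ almost everywhere in $\Omega\cap F_\lambda$, and
\[
  |v_\lambda|_{k+1,q,\Omega}\le C\lambda|\Omega\setminus F_\lambda|^{1/q}.
\]
\end{proposition}
\begin{proof}
We use the covering at level $\lambda$. Let $\zeta=\eta_\lambda-\eta_{2\lambda}$ and $w=\dd\zeta=u_{2\lambda}-u_\lambda$. Since $z_i\in F_\lambda\subset F_{2\lambda}$, Proposition~\ref{prop:truncation} shows that
\begin{equation}
\label{eq:zeta}
  \int_{K_i}|\zeta|\le C\lambda r_i^{k+1}|K_i|.
\end{equation}
It also shows that $|\nabla^kw|\le C\lambda$ in $\R^n$, and that the derivatives of $w$ of order less than $k$ vanish at $z_i$. Hence $\|w\|_{k,\infty,K_i',r_i}\le C\lambda r_i^k$ on $K_i'=\Omega(z_i,150r_i)$.

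Apply Lemma~\ref{lem:box} on $K_i'$ and normalize the result by \eqref{eq:normalize}. We obtain $b_i\in W^{k+1,q}_{\mathrm{loc}}(\R^n,\Lambda^{\ell-1})$ with $\dd b_i=w$ and $\|b_i\|_{k+1,q,K_i',r_i}\le C\lambda r_i^{k+1}|K_i'|^{1/q}$. By \eqref{eq:neighbors},
\[
  \|b_{i'}\|_{k+1,q,K_i,r_i}\le C\lambda r_i^{k+1}|K_i|^{1/q},\qquad i'\sim i.
\]
Now apply Lemma~\ref{lem:gluing} with $b=\zeta$, and set $v_\lambda=\tilde b$. Then $\dd v_\lambda=w$ in $G$. From \eqref{eq:glue2} and \eqref{eq:zeta},
\[
  \|v_\lambda\|_{k+1,q,\Omega\cap B_i,r_i}\le C\lambda r_i^{k+1}|K_i|^{1/q}.
\]
By \eqref{eq:level} and the bounded overlap of the balls $2B_i\subset G$,
\[
  \sum_ir_i^{-(k+1)q}\|v_\lambda\|_{k+1,q,\Omega\cap B_i,r_i}^q\le C\lambda^q|\Omega\setminus F_\lambda|.
\]
This is \eqref{eq:zeroext} for $D=\Omega$, so the extension of $v_\lambda$ by zero has the stated regularity and bound. Both $\dd v_\lambda$ and $w$ vanish almost everywhere in $\Omega\cap F_\lambda$, and hence $\dd v_\lambda=w$ in all of $\Omega$.
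\end{proof}

\subsection{The final estimate}

Let $p\in(1,\infty)$ and assume that $g\not\equiv0$. We use the levels
\begin{equation}
\label{eq:levels}
  \lambda_j=2^j|\Omega|^{-1/p}\|Mg\|_{L^p(\Omega)},\qquad j\ge0.
\end{equation}
The set $F_{\lambda_0}$ is not empty. Since $g$ is bounded, $F_{\lambda_J}=\overline\Omega$ for some $J$, and then
\begin{equation}
\label{eq:telescope}
  u=u_{\lambda_0}+\sum_{j=0}^{J-1}\big(u_{\lambda_{j+1}}-u_{\lambda_j}\big)\quad\text{in }\Omega.
\end{equation}

\begin{lemma}[summation]
\label{lem:sum}
Let $f_j\ge0$ vanish almost everywhere in $F_{\lambda_j}$ and satisfy $\int_\Omega f_j^{2p}\le\lambda_j^{2p}|\Omega\setminus F_{\lambda_j}|$. Then $\|\sum_jf_j\|_{L^p(\Omega)}\le C\|g\|_{L^p(\Omega)}$.
\end{lemma}
\begin{proof}
At almost every point only the indices with $\lambda_j<Mg$ contribute, so that
\[
  \sum_jf_j\le C(Mg)^{1/2}\sup_j\lambda_j^{-1/2}f_j\le C(Mg)^{1/2}\Big(\sum_j\lambda_j^{-p}f_j^{2p}\Big)^{1/(2p)}.
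\]
By the Cauchy--Schwarz inequality,
\[
  \int_\Omega\Big(\sum_jf_j\Big)^p\le C\Big(\int_\Omega(Mg)^p\Big)^{1/2}\Big(\sum_j\lambda_j^p\,|\{Mg>\lambda_j\}|\Big)^{1/2}\le C\int_\Omega(Mg)^p.
\]
The maximal theorem concludes the proof.
\end{proof}

We arrive at our first main result.

\begin{theorem}[shape independent potentials]
\label{thm:free}
Let $\Omega\subset\R^n$ be a convex domain of diameter $R$, and let $\ell\in\{1,\dots,n\}$, $k\in\mathbb N_0$ and $p\in(1,\infty)$. For every $u\in W^{k,p}(\Omega,\Lambda^\ell)$ with $\dd u=0$ there is $v\in W^{k+1,p}(\Omega,\Lambda^{\ell-1})$ such that $\dd v=u$ and
\[
  |v|_{k+1,p,\Omega}\le C|u|_{k,p,\Omega},\qquad\|v\|_{k+1,p,\Omega,R}\le CR\,\|u\|_{k,p,\Omega,R}.
\]
The constant $C$ depends only on $n$, $k$ and $p$. If $p=2$, then $v$ can be chosen to depend linearly on $u$.
\end{theorem}
\begin{proof}
By \eqref{eq:normalize} with $A=K=\Omega$, the second estimate follows from the first once $v$ is replaced by $v^\circ$.

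Assume first that $u$ is the restriction of a closed form in $C_0^\infty(\R^n,\Lambda^\ell)$. If $g\equiv0$, then $u\in\Pol_{k-1}$ in $\Omega$, and we take $v=\Po_\Omega u\in\Pol_k$. Otherwise we use \eqref{eq:telescope}. By Proposition~\ref{prop:truncation} and Lemma~\ref{lem:box}, the form $u_{\lambda_0}$ has a potential $v_*$ with
\[
  |v_*|_{k+1,p,\Omega}\le C\lambda_0|\Omega|^{1/p}\le C\|g\|_{L^p(\Omega)}.
\]
Let $v_{\lambda_j}$ be given by Proposition~\ref{prop:onelevel} with $q=2p$, and set $v=v_*+\sum_{j<J}v_{\lambda_j}$. Then $\dd v=u$. Lemma~\ref{lem:sum}, applied to $f_j=c|\nabla^{k+1}v_{\lambda_j}|$, gives the first estimate.

For general $u$, dilation about an interior point followed by mollification produces smooth closed forms, defined on convex neighborhoods of $\overline\Omega$, that converge to $u$ in $W^{k,p}(\Omega)$. Each has a smooth potential, and cutting this potential off outside $\overline\Omega$ puts us in the previous case. The normalized potentials so obtained are bounded in $W^{k+1,p}(\Omega)$, and a weak limit has the required properties.

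If $p=2$, the potential that minimizes $|v|_{k+1,2,\Omega}$ is unique modulo $\Pol_k$, and its class depends linearly on $u$. The form $v^\circ$ depends only on this class, and does so linearly.
\end{proof}

\begin{corollary}[curved elements]
Let $\Phi:\Omega\to D$ be a $C^{k+2}$ diffeomorphism with $|\nabla^j\Phi|\le NR^{1-j}$ and $|\nabla^j\Phi^{-1}|\le NR^{1-j}$ for $1\le j\le k+2$. Then every closed $u\in W^{k,p}(D,\Lambda^\ell)$ has a potential with
\[
  \|v\|_{k+1,p,D,R}\le C(n,k,p,N)\,R\,\|u\|_{k,p,D,R}.
\]
\end{corollary}
\begin{proof}
The pullbacks by $\Phi$ and $\Phi^{-1}$ commute with $\dd$ and, by the chain rule, are bounded in these norms.
\end{proof}

\begin{remark}[the role of convexity]
\label{rem:nonconvex}
Theorem~\ref{thm:free} fails for star shaped domains, even for the affine images of a single one. Let
\[
  D_\eps=\{(x',x_3)\in\R^3:\ |x'|<2\eps,\ |x_3|<1,\ \eps x_3<|x'|\}.
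\]
This is an affine image of $D_1$, which is star shaped with respect to any ball in $D_1\cap\{x_3<-|x'|\}$. Let $\vartheta$ be the polar angle of $x'$, fix $0\ne\chi\in C_0^\infty(1/2,1)$, and set $u=\dd(\chi(x_3)\dd\vartheta)$. Then $\|u\|_{L^2(D_\eps)}\le C$. Any potential $v\in H^1$ differs from $\chi\,\dd\vartheta$ by an exact form. Hence it has circulation $2\pi\chi(x_3)$ along almost every horizontal circle $|x'|=r$ with $\eps<r<2\eps$. Constant forms have no circulation, so on such a circle
\[
  |\chi(x_3)|^2\le C\eps^3\oint|\nabla v|^2.
\]
Integrating in $r$ and $x_3$ gives $|v|_{1,2,D_\eps}\ge c/\eps$.
\end{remark}

\section{Potentials with boundary conditions}
\label{sec:zero}

Fix $\ell\in\{1,\dots,n\}$, $k\in\mathbb N_0$ and $p\in(1,\infty)$, and set
\[
  m=n-\ell+1.
\]
Let $C_{\ell,k,p}(\Omega)$ be the smallest constant such that every $u\in\dd W_0^{k+1,p}(\Omega,\Lambda^{\ell-1})$ has a potential $v\in W_0^{k+1,p}(\Omega,\Lambda^{\ell-1})$ with
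\[
  |v|_{k+1,p,\Omega}\le C_{\ell,k,p}(\Omega)\,|u|_{k,p,\Omega}.
\]
By \cite{CM}, the admissible $u$ are the forms in $W_0^{k,p}(\Omega,\Lambda^\ell)$ whose extension by zero is closed and, if $\ell=n$, has integral zero. We compare this constant with the quantity $\kappa_\ell(\Omega)$ of \eqref{eq:kappa}. In this section a seminorm with no domain is taken over $\R^n$.

\subsection{The Bogovski\u{\i} operator on one convex piece}

\begin{lemma}[bound on $\Bo_A$]
\label{lem:bog}
Let $A\subset K$ be convex domains with $K\subset z+N(A-z)$ for some $z\in\overline A$. If $\psi$ is a form in $C_0^\infty(K)$, then so is $\Bo_A\psi$, and for every $s\in\mathbb N_0$
\[
  |\Bo_A\psi|_{s,p}\le Ca_1(A)|\psi|_{s,p},\qquad|\Bo_A\psi|_{s+1,p}\le C\frac{a_1(A)}{a_n(A)}|\psi|_{s,p}.
\]
\end{lemma}
\begin{proof}
The first assertion is part of Theorem~\ref{thm:CM}. After a rigid motion, $E_A=\Psi B(0,1)$ with $\Psi=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$. Then $\Psi^{-1}K$ lies in the ball $\hat B=B(0,(2N+1)n)$. If $\psi$ has degree $j$, the coefficients of $\Bo_A\psi$ are signed sums of terms $Q_\nu[\theta_A]f$, where $f$ is a coefficient of $\psi$ and
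\[
  Q_\nu[\theta]f(x)=\int G_j^\theta(x,y)(x_\nu-y_\nu)f(y)\,\dd y.
\]
A change of variables gives $(Q_\nu[\theta_A]f)\circ\Psi=\alpha_\nu Q_\nu[\hat\theta]\hat f$, with $\hat f=f\circ\Psi\in C_0^\infty(\hat B)$.

Translating $\theta$ and $f$ simultaneously translates $Q_\nu[\theta]f$. Hence
\[
  \partial^\beta Q_\nu[\hat\theta]\hat f=\sum_{\gamma\le\beta}\binom\beta\gamma Q_\nu[\partial^{\beta-\gamma}\hat\theta]\,\partial^\gamma\hat f.
\]
Each of the finitely many operators on the right is bounded from $L^p(\hat B)$ to $W_0^{1,p}(\hat B)$. This follows from Theorem~\ref{thm:CM}, because $Q_\nu[\theta]$ is linear in $\theta$ and a weight of integral zero is a difference of two weights of integral one. By the one dimensional Friedrichs inequality, $\|\partial^\gamma\hat f\|_{L^p}\le C\|\partial^\beta\hat f\|_{L^p}$ for $\gamma\le\beta$. Therefore $\|\partial^\beta Q_\nu[\hat\theta]\hat f\|_{W^{1,p}}\le C\|\partial^\beta\hat f\|_{L^p}$. The same multiindex appears on both sides, so scaling back yields
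\[
  \|\partial^\beta Q_\nu[\theta_A]f\|_{L^p}\le C\alpha_\nu\|\partial^\beta f\|_{L^p},\qquad
  \|\partial_\mu\partial^\beta Q_\nu[\theta_A]f\|_{L^p}\le C\frac{\alpha_\nu}{\alpha_\mu}\|\partial^\beta f\|_{L^p}.
\]
We conclude by \eqref{eq:axes}.
\end{proof}

\subsection{The upper bound}

Lemma~\ref{lem:bog} with $A=K=\Omega$ gives the bound $CR/\rho$ in every degree. To do better we cover $\Omega$ at the scale at which it first becomes thin in $\ell$ directions. At this scale the pieces have eccentricity at most $C\kappa_\ell(\Omega)$, and the remainder in the homotopy formula turns out to be a contraction.

\begin{proposition}[upper bound]
\label{prop:upper}
We have $C_{\ell,k,p}(\Omega)\le C\kappa_\ell(\Omega)$.
\end{proposition}
\begin{proof}
Let $0<\delta<1/(880n)$ be a number that will be fixed at the end. The constants $C$ do not depend on it.

\emph{The covering.} Let $x\in\Omega$. By \eqref{eq:doubling}, the quotient $a_m(\Omega(x,t))/t$ is nonincreasing in $t$. It is continuous, since its numerator is nondecreasing. It equals one for $t\le\dist(x,\partial\Omega)$ and tends to zero at infinity. Let $\tau(x)$ be the largest $t$ for which it is at least $\delta$, and define
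\[
  h(y)=\inf_{x\in\Omega}\Big(\tau(x)+\frac{|x-y|}{200}\Big),\qquad y\in\Omega.
\]
Then $\frac1{200}\dist(\cdot,\partial\Omega)\le h\le\tau$. We use the construction of Section~\ref{sub:gluing} with this function, $G=\Omega$, $N=40$ and $z_i=y_i$. In particular, the sets $K_i$ have bounded overlap.

Since $r_i\le\tau(y_i)$, we have $a_m(A_i)\ge\delta r_i\ge\delta a_1(A_i)$, and so
\begin{equation}
\label{eq:fat}
  \frac{a_1(A_i)}{a_n(A_i)}\le\frac{\kappa_\ell(\Omega)}\delta.
\end{equation}
On the other hand, there is $x\in\Omega$ with $\tau(x)<2r_i$ and $|x-y_i|<400r_i$. Then $K_i\subset\Omega(x,440r_i)$, whence
\begin{equation}
\label{eq:thin}
  \alpha_n(K_i)\le\alpha_m(K_i)\le440\,\delta r_i.
\end{equation}
Thus $K_i$ lies in a slab of width $2n\alpha_n(K_i)<r_i$, and Lemma~\ref{lem:friedrichs} gives
\begin{equation}
\label{eq:localF}
  |\psi|_{j,p,B_i}\le C\alpha_n(K_i)^{s-j}|\psi|_{s,p,K_i},\qquad\psi\in C_0^\infty(\Omega),\quad j\le s.
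\end{equation}

\emph{A new potential.} Let $\eta\in C_0^\infty(\Omega,\Lambda^{\ell-1})$ and $u=\dd\eta$. For a smooth form $w$ on $\R^n$ put $\mathtt Rw=\mm\cR(1\otimes w)$ and $\mathtt Sw=\mm\cS(1\otimes w)$. By Lemma~\ref{lem:homotopy},
\[
  w=\dd\mathtt Rw+\mathtt R\dd w+\mathtt Sw\quad\text{in }\Omega.
\]
Let $\mathtt R'$ and $\mathtt S'$ be the transposes for the pairing $\int\psi\wedge w$. By \eqref{eq:expansion} and Theorem~\ref{thm:CM} they preserve $C_0^\infty(\Omega)$. With $\omega_I=\omega_I(1)$ they are given by the finite sums
\[
  \mathtt R'u=\sum_{\nu<m}\ \sum_{I=(i_0,\dots,i_\nu)}\pm\,\Bo_{i_0}\cdots\Bo_{i_\nu}(u\wedge\omega_I),\qquad
  \mathtt S'\eta=\sum_{I=(i_0,\dots,i_m)}\pm\Big(\int\eta\wedge\omega_I\Big)\Theta_I,
\]
where $\Theta_I=\Bo_{i_0}\cdots\Bo_{i_{m-1}}(\theta_{i_m}\,\dd x_1\wedge\dots\wedge\dd x_n)$. Pairing $\eta$ with arbitrary $m$--forms $w$ shows that
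\[
  \eta=(-1)^\ell\mathtt R'u\pm\dd\mathtt R'\eta+\mathtt S'\eta,
\]
where the middle term is absent if $\ell=1$. Hence $\tilde\eta=(-1)^\ell\mathtt R'u+\mathtt S'\eta$ is another potential of $u$ in $C_0^\infty(\Omega)$.

We group the terms of both sums according to $i=i_0$. For each $i$ there are at most $C$ nonzero terms. All their indices are neighbors of $i$, and they are supported in $K_i$.

\emph{Bound on $\mathtt R'u$.} By \eqref{eq:omega}, \eqref{eq:thin} and \eqref{eq:localF}, we have $|u\wedge\omega_I|_{k,p}\le Cr_i^{-\nu}|u|_{k,p,K_i}$. In view of \eqref{eq:neighbors}, we may apply the first estimate of Lemma~\ref{lem:bog} to $\Bo_{i_\nu},\dots,\Bo_{i_1}$, and the second to $\Bo_{i_0}$. Using \eqref{eq:fat} and the bounded overlap of the $K_i$, we obtain
\begin{equation}
\label{eq:Rbound}
  |\mathtt R'u|_{k+1,p}\le C\delta^{-1}\kappa_\ell(\Omega)|u|_{k,p}.
\end{equation}

\emph{Bound on $\mathtt S'\eta$.} Write $\alpha_j=\alpha_j(K_i)$, and choose coordinates in which $E_{K_i}=\Psi B(0,1)$ with $\Psi=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$. By \eqref{eq:neighbors}, for $i'\sim i$ the set $\Psi^{-1}A_{i'}$ lies in $B(0,n)$ and contains a ball of radius $1/150$. Its weight therefore has derivatives bounded by $C$. By \eqref{eq:natural} and the first estimate of Lemma~\ref{lem:bog}, $|\Psi^*\Theta_I|_{k+1,p}\le C$.

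The form $\Theta_I$ has degree $n-m$. Undoing the pullback divides each coefficient by a product of $n-m$ distinct semiaxes, which is at least $\alpha_{m+1}\cdots\alpha_n\ge c|K_i|/(\alpha_1\cdots\alpha_m)$. Thus
\[
  |\Theta_I|_{k+1,p}\le C\,\alpha_1\cdots\alpha_m\,\alpha_n^{-k-1}|K_i|^{1/p-1}.
\]
By \eqref{eq:omega}, H\"older's inequality and \eqref{eq:localF},
\[
  \Big|\int\eta\wedge\omega_I\Big|\le Cr_i^{-m}|K_i|^{1-1/p}\alpha_n^{k+1}|\eta|_{k+1,p,K_i}.
\]
Since $\alpha_1\le40r_i$, estimate \eqref{eq:thin} gives $\alpha_1\cdots\alpha_m\le C\delta r_i^m$. Multiplying and summing, we find that
\begin{equation}
\label{eq:Sbound}
  |\mathtt S'\eta|_{k+1,p}\le C\delta|\eta|_{k+1,p}.
\end{equation}

\emph{Conclusion.} Fix $\delta=\delta(n,k,p)$ so that $C\delta\le1/2$ in \eqref{eq:Sbound}. Let $\mu$ be the infimum of $|\eta|_{k+1,p}$ over all potentials of $u$ in $C_0^\infty(\Omega)$. Since $\tilde\eta$ is such a potential whenever $\eta$ is, \eqref{eq:Rbound} and \eqref{eq:Sbound} give
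\[
  \mu\le C\kappa_\ell(\Omega)|u|_{k,p}+\frac\mu2.
\]
This proves the estimate for $u\in\dd C_0^\infty(\Omega,\Lambda^{\ell-1})$. The general case follows by density and weak compactness.
\end{proof}

\subsection{The lower bound and the final estimate}

\begin{proposition}[lower bound]
\label{prop:lower}
We have $C_{\ell,k,p}(\Omega)\ge c\,\kappa_\ell(\Omega)$.
\end{proposition}
\begin{proof}
Let $K=\Omega(z,t)$ and $\alpha_j=\alpha_j(K)$. By \eqref{eq:axes} it suffices to show that $C_{\ell,k,p}(\Omega)\ge c\,\alpha_m/\alpha_n$. Since $|\dd v|_{k,p}\le C|v|_{k+1,p}$, we always have $C_{\ell,k,p}(\Omega)\ge c$. So we may assume that $\alpha_m>8n\alpha_n$.

The ellipsoid $E=\frac12(z+E_K)$ lies in $\Omega(z,t/2)$. We take its center as the origin and its axes as the coordinate axes. With $r=\alpha_m/4\le t/4$ we have $\Omega(0,2r)\subset K$. Hence $\Omega(0,2r)$ lies in a slab of width $2n\alpha_n<r$, and
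\[
  |\Omega(0,r)|\le CV,\qquad V=\alpha_m^m\,\alpha_{m+1}\cdots\alpha_n.
\]
The box $|x_j|<\min\{\alpha_j,\alpha_m\}/(8n)$, $j=1,\dots,n$, lies in $E\cap B(0,r/2)$. Let $f\ge0$ be a fixed bump function rescaled to this box, and set
\[
  \eta=f\,\dd x_{m+1}\wedge\dots\wedge\dd x_n,\qquad u=\dd\eta.
\]
Only $\partial_1f,\dots,\partial_mf$ occur in $u$. Therefore $|u|_{k,p}\le C\alpha_m^{-1}\alpha_n^{-k}V^{1/p}$.

Let $\chi\in C_0^\infty(B(0,r))$ equal one on $B(0,r/2)$, with $|\chi|+r|\nabla\chi|\le C$, and let $\psi=\chi\,x_m\,\dd x_1\wedge\dots\wedge\dd x_{m-1}$. Then $|\dd\psi|\le C$, and $\dd\psi=\pm\dd x_1\wedge\dots\wedge\dd x_m$ on the support of $f$. If $v\in W_0^{k+1,p}(\Omega,\Lambda^{\ell-1})$ and $\dd v=u$, integration by parts and Lemma~\ref{lem:friedrichs} give
\[
  cV\le\Big|\int\eta\wedge\dd\psi\Big|=\Big|\int v\wedge\dd\psi\Big|\le C\int_{\Omega(0,r)}|v|\le CV^{1-1/p}\alpha_n^{k+1}|v|_{k+1,p}.
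\]
Hence $|v|_{k+1,p}\ge c(\alpha_m/\alpha_n)|u|_{k,p}$.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together give our second main result.

\begin{theorem}[the constant with boundary conditions]
\label{thm:zero}
Let $\ell\in\{1,\dots,n\}$, $k\in\mathbb N_0$ and $p\in(1,\infty)$. There are $c,C>0$, depending only on $n$, $k$ and $p$, such that for every convex domain $\Omega\subset\R^n$
\[
  c\,\kappa_\ell(\Omega)\le C_{\ell,k,p}(\Omega)\le C\,\kappa_\ell(\Omega).
\]
\end{theorem}

\begin{remark}[examples]
We have $1=\kappa_1\le\kappa_2\le\dots\le\kappa_n$. If $\rho$ is the diameter of the largest ball in $\Omega$, then \eqref{eq:doubling} gives $R/\rho\le\kappa_n\le2R/\rho$. For a box with sides $L_1\ge\dots\ge L_n$, the number $a_j(\Omega(x,t))$ is comparable to $\min\{L_j,t\}$, so $\kappa_\ell$ is comparable to $L_{n-\ell+1}/L_n$. Thus the constant for the curl in $\R^3$ is of order one on the rod $(0,1)\times(0,\eps)^2$ and of order $1/\eps$ on the plate $(0,1)^2\times(0,\eps)$.

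The supremum over scales in \eqref{eq:kappa} cannot be omitted. The blade
\[
  \Omega=\{0<x_1<1,\ |x_2|<\eps,\ |x_3|<\eps x_1\}
\]
has the same global proportions as the rod. However, $a_2(\Omega(0,\eps))$ is of order $\eps$ and $a_3(\Omega(0,\eps))$ is of order $\eps^2$, so its constant for the curl is of order $1/\eps$.
\end{remark}

\section{Other operators with constant coefficients}
\label{sec:other}

We return to the problem without boundary conditions. Let
\[
  \cA=\sum_{|\beta|=\sigma}A_\beta\partial^\beta,\qquad \cA(\xi)=\sum_{|\beta|=\sigma}A_\beta\xi^\beta,
\]
be a homogeneous operator of order $\sigma\ge1$ and its symbol, where the $A_\beta$ are complex $N_1\times N_0$ matrices. Functions are now complex valued, and constants may also depend on the operators.

\subsection{Operators with surjective symbol}

Let first $L$ be a scalar operator of this kind that is elliptic, that is, $L(\xi)\ne0$ for $\xi\in\R^n\setminus\{0\}$. It has a fundamental solution $\Gamma$ with $|\nabla^{\sigma+k}\Gamma(x)|\le C|x|^{-n-k}$ for $x\neq0$ \cite[Theorem 7.1.20]{Hor}, and convolution with $\nabla^\sigma\Gamma$ is bounded on $L^q(\R^n)$ for $1<q<\infty$ \cite[Chapter VI]{Stein}. Local solutions can no longer be glued. Instead we construct solutions that decay.

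\begin{lemma}[solution for one bump]
\label{lem:bump}
Let $k\ge1$ and $q\in(1,\infty)$, and let $B=B(y,r)$ be a ball that meets $\Omega$. Let $b\in W^{k,\infty}(\R^n)$ vanish outside $B$ and satisfy $|\nabla^kb|\le1$. There is $v\in W^{k+\sigma,q}(\Omega)$ such that $Lv=b$ in $\Omega$ and
\[
  |v|_{k+\sigma,q,\Omega\cap2B}\le C|\Omega\cap2B|^{1/q},\qquad
  |\nabla^{k+\sigma}v(x)|\le C\Big(\frac r{|x-y|}\Big)^{n+1}\quad\text{in }\Omega\setminus2B.
\]
\end{lemma}
\begin{proof}
By scaling, $r=1$. Let $K=\Omega\cap2B$, and let $\tau\le C$ be the shortest half side of $Q_K$. After a rigid motion, $Q_K\subset\{|x_n|<\tau\}$. The rotations of $L$ form a compact family of elliptic operators, so this does not affect the constants. We claim that there are $v_1$ and $f$, supported in $\frac32B$, such that
\begin{equation}
\label{eq:split}
  b=Lv_1+f\ \text{ in }\Omega,\qquad|\nabla^{k+\sigma}v_1|\le C\ \text{ in }K,\qquad|\nabla^jf|\le C\tau^{k-j}\ \text{ in }\R^n,\quad j\le k.
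\end{equation}

If $\tau>1/10$, take $v_1=0$ and $f=b$. Otherwise let $\tilde b$ be a mollification of $b$ at scale $\tau$, with a kernel that reproduces $\Pol_{k-1}$. Then $|\nabla^j(b-\tilde b)|\le C\tau^{k-j}$ for $j\le k$, and $|\nabla^j\tilde b|\le C\tau^{k-j}$ for $j\ge k$. Write $L=\sum_{j=0}^\sigma L_j(\partial')\partial_n^{\sigma-j}$, where $L_j$ is homogeneous of order $j$ in $x'$ and $|L_0|\ge c$. With $g_i=0$ for $i<0$, define recursively
\[
  L_0g_i=\partial_n^i\tilde b(\cdot,0)-\sum_{j\ge1}L_j(\partial')g_{i-j},\qquad
  \tilde v(x)=\sum_{i=0}^{k-1}\frac{x_n^{\sigma+i}}{(\sigma+i)!}\,g_i(x').
\]
Each $g_i$ is a linear combination of derivatives of $\tilde b$ of order $i$, evaluated at $x_n=0$. Hence a derivative of $\tilde v$ of order $k+\sigma$ is a combination of terms $x_n^j\,\partial^\beta\tilde b(x',0)$ with $j\ge0$ and $|\beta|=k+j$. It follows that $|\nabla^{k+\sigma}\tilde v|\le C$ for $|x_n|\le2\tau$. By construction, the derivatives of $\tilde b-L\tilde v$ of order less than $k$ vanish on $x_n=0$. Therefore
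\[
  |\nabla^j(b-L\tilde v)|\le C\tau^{k-j}\qquad\text{for }|x_n|\le2\tau,\quad j\le k.
\]
Let $\chi\in C_0^\infty(-2,2)$ equal one on $[-1,1]$, and set $v_1=\chi(x_n/\tau)\tilde v$ and $f=\chi(x_n/\tau)(b-L\tilde v)$. Both vanish outside $(1+3\tau)B$, and the cutoff equals one on $K$. This proves \eqref{eq:split}.

Now let $v=v_1+\Gamma*f$. The bound outside $2B$ follows from the decay of $\nabla^{k+\sigma}\Gamma$. Let $Q$ be a cube of side $\tau$, and let $\zeta$ be a cutoff function at scale $\tau$ that equals one within distance $\tau$ of $Q$. Then
\[
  |\Gamma*(\zeta f)|_{k+\sigma,q,\R^n}\le C|\zeta f|_{k,q,\R^n}\le C|Q|^{1/q},
\]
while in $Q$, since $k\ge1$,
\[
  \big|\nabla^{k+\sigma}\Gamma*((1-\zeta)f)\big|\le C\tau^k\int_{|x|>\tau}|x|^{-n-k}\,\dd x\le C.
\]
The box $Q_K$ is covered by such cubes of total volume at most $C|Q_K|\le C|K|$, which gives the bound on $K$.
\end{proof}

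\begin{theorem}[surjective symbols]
\label{thm:elliptic}
Assume that $\cA(\xi)$ is onto for all $\xi\in\R^n\setminus\{0\}$, and let $k\in\mathbb N_0$ and $p\in(1,\infty)$. For every convex domain $\Omega$ and every $u\in W^{k,p}(\Omega)^{N_1}$ there is $v\in W^{k+\sigma,p}(\Omega)^{N_0}$ such that
\[
  \cA v=u,\qquad|v|_{k+\sigma,p,\Omega}\le C(\cA,k,p)\,|u|_{k,p,\Omega}.
\]
\end{theorem}
\begin{proof}
Let $\cA^\dagger$ be the operator with the adjoint coefficients. Then $L=\det(\cA\cA^\dagger)$ is elliptic, and $\cA\cA^\dagger\operatorname{adj}(\cA\cA^\dagger)=LI$. So it suffices to treat a scalar elliptic operator $L$, whose order we again call $\sigma$. If $k=0$, extend $u$ by zero and convolve with $\Gamma$.

Let $k\ge1$. Since $L$ maps $\Pol_{k+\sigma-1}$ onto $\Pol_{k-1}$, it is enough to solve $Lv=u$ modulo $\Pol_{k-1}$, with $v$ in the reflexive space $W^{k+\sigma,p}(\Omega)/\Pol_{k+\sigma-1}$. By density and linearity we may assume that $u\in C_0^\infty(\R^n)$ is real valued and that $g=|\nabla^ku|\not\equiv0$ in $\Omega$. We regard $u$ as an $n$--form, which is closed, and use the levels \eqref{eq:levels} and the decomposition \eqref{eq:telescope}.

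Subtract from $u_{\lambda_0}$ its Taylor polynomial of degree $k-1$ at a point of $\Omega$, and cut it off at scale $R$ outside $\Omega$. Lemma~\ref{lem:bump} then gives a solution for this term whose seminorm is at most $C\lambda_0|\Omega|^{1/p}\le C\|g\|_{L^p(\Omega)}$.

For $j<J$, let $B_{j,i}=B(y_{j,i},r_{j,i})$ be those balls of the covering at level $\lambda_j$ that meet $\Omega$, and let $b_{j,i}=\phi_{j,i}(u_{\lambda_{j+1}}-u_{\lambda_j})$. By Proposition~\ref{prop:truncation} and Taylor's formula, $|\nabla^kb_{j,i}|\le C\lambda_j$, and $\sum_ib_{j,i}=u_{\lambda_{j+1}}-u_{\lambda_j}$ in $W^{k,p}(\Omega)$. Let $v_{j,i}$ be the solution for $b_{j,i}$ given by Lemma~\ref{lem:bump} with $q=2p$. Then
\[
  \sum_{j,i}|\nabla^{k+\sigma}v_{j,i}|\le\sum_jf_j+C\sum_{j,i}\lambda_je_{j,i},
\]
where
\[
  f_j=\sum_i|\nabla^{k+\sigma}v_{j,i}|\,\mathbf 1_{2B_{j,i}},\qquad e_{j,i}(x)=\Big(1+\frac{|x-y_{j,i}|}{r_{j,i}}\Big)^{-n-1}.
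\]
By bounded overlap, Lemma~\ref{lem:sum} applies to the functions $cf_j$.

For the second sum, let $0\le\varphi\in L^{p'}(\Omega)$, write $r=r_{j,i}$, and pick $x_0\in\Omega\cap B_{j,i}$. For $x\in\Omega(x_0,r)$, \eqref{eq:doubling} gives
\[
  \int_\Omega\varphi\,e_{j,i}\le C\sum_{\nu\ge0}2^{-\nu(n+1)}\int_{\Omega(x,2^\nu r)}\varphi\le C|\Omega(x_0,r)|\,M\varphi(x).
\]
Averaging in $x$ shows that $\int_\Omega\varphi\,e_{j,i}\le C\int_{\Omega\cap2B_{j,i}}M\varphi$. Consequently
\[
  \int_\Omega\varphi\sum_{j,i}\lambda_je_{j,i}\le C\sum_j\lambda_j\int_{\{Mg>\lambda_j\}}M\varphi\le C\int_\Omega Mg\,M\varphi\le C\|g\|_{L^p(\Omega)}\|\varphi\|_{L^{p'}(\Omega)}.
\]
Thus $\sum_{j,i}|\nabla^{k+\sigma}v_{j,i}|$ has $L^p(\Omega)$ norm at most $C\|g\|_{L^p(\Omega)}$. By dominated convergence, $\sum_{j,i}v_{j,i}$ converges in the quotient space, and its sum solves the equation for $u-u_{\lambda_0}$.
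\end{proof}

\subsection{Systems with compatibility conditions}

Theorems~\ref{thm:free} and~\ref{thm:elliptic} imply a general result by a purely algebraic argument. Deriving other complexes from the de Rham complex is the idea of \cite{AH}, and expressing solvability through $\Tor$ is classical \cite{Pal}. The commutative algebra that we use can be found in \cite{Eis}.

\begin{theorem}[general systems]
\label{thm:systems}
Assume that there is a homogeneous operator $\cB$ with constant coefficients such that the rank of $\cB(\xi)$ is constant on $\Cplx^n\setminus\{0\}$ and
\[
  \ker\cB(\xi)=\operatorname{im}\cA(\xi),\qquad\xi\in\R^n\setminus\{0\}.
\]
Then there is $k_0=k_0(\cA,\cB)$ with the following property. Let $k\ge k_0$ and $p\in(1,\infty)$. For every convex domain $\Omega$ and every $w\in W^{k+\sigma,p}(\Omega)^{N_0}$ there is $v\in W^{k+\sigma,p}(\Omega)^{N_0}$ such that
\[
  \cA v=\cA w,\qquad|v|_{k+\sigma,p,\Omega}\le C(\cA,k,p)\,|\cA w|_{k,p,\Omega}.
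\]
\end{theorem}
\begin{proof}
It suffices to achieve $\cA v-\cA w\in\Pol_{k-1}$. Indeed, suppose this holds. Mollify $v-w$ near an interior point with a kernel that reproduces $\Pol_{k-1}$, and take the Taylor polynomial of degree $k+\sigma-1$ of the result. The operator $\cA$ maps this polynomial to $\cA v-\cA w$, and subtracting it from $v$ does not change $|v|_{k+\sigma,p,\Omega}$.

Take any sequence of convex domains $\Omega_\nu$. For $s\ge0$, let $\cW_s$ be the space of sequences $f_\nu\in W^{s,p}(\Omega_\nu)/\Pol_{s-1}$ with $\sup_\nu|f_\nu|_{s,p,\Omega_\nu}<\infty$, and let $\cW_s=0$ for $s<0$. Then $\cW=\bigoplus_s\cW_s$ is a graded module over $S=\Cplx[\xi_1,\dots,\xi_n]$, where $\xi_j$ has degree $-1$ and acts as $\partial_j$. We shall prove that
\begin{equation}
\label{eq:exact}
  \{f\in\cW_k^{N_1}:\ \cB f=0\}=\cA\,\cW_{k+\sigma}^{N_0}\qquad\text{for }k\ge k_0,
\end{equation}
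with $k_0$ independent of $p$ and of the sequence. This implies the theorem. Otherwise there would be $\Omega_\nu$ and $w_\nu$ with $|\cA w_\nu|_{k,p,\Omega_\nu}=1$ for which every solution has seminorm at least $\nu$, and $f=(\cA w_\nu)$ would violate \eqref{eq:exact}. Below, ``in high degree'' refers to a threshold that depends only on the finitely generated modules involved.

\emph{Modules of finite length.} By the Koszul resolution, the groups $\Tor_i^S(\Cplx,\cW)$ are the cohomology groups of the complexes
\[
  \cW_{s+1}\otimes\Lambda^{\ell-1}\xrightarrow{\ \dd\ }\cW_s\otimes\Lambda^\ell\xrightarrow{\ \dd\ }\cW_{s-1}\otimes\Lambda^{\ell+1},\qquad\ell=n-i.
\]
These are exact for $s\ge1$. Indeed, if $\dd u_\nu\in\Pol_{s-2}$, then $u_\nu-T^{s-1}_{\Omega_\nu}u_\nu$ is a closed representative of the same class. It is constant if $\ell=0$, and Theorem~\ref{thm:free} applies to it if $\ell\ge1$. By induction on the length, $\Tor_i^S(Y,\cW)$ vanishes in high degree for all $i\geq0$ and all graded modules $Y$ of finite length.

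\emph{Locally free modules.} Let $Y$ be a finitely generated graded module that is locally free at every $\xi\in\Cplx^n\setminus\{0\}$. Choose a surjection $F\to Y^*=\operatorname{Hom}_S(Y,S)$ from a finitely generated graded free module, and consider the induced map $Y\to Y^{**}\to F^*$. At every $\xi\ne0$ it is a split injection. Hence its kernel has finite length, and its cokernel $Y'$ is again locally free away from the origin. By the previous step and the long exact sequences,
\[
  \Tor_i^S(Y,\cW)\cong\Tor_{i+1}^S(Y',\cW)\quad\text{in high degree},\qquad i\ge1.
\]
We iterate this, and recall that $\Tor_i^S=0$ for $i>n$ by Hilbert's syzygy theorem. It follows that $\Tor_1^S(Y,\cW)$ vanishes in high degree.

By the constant rank assumption this applies to the cokernel $Y$ of the polynomial matrix $\cB$. Let $Z\subset S^{N_1}$ be the kernel of this matrix. The vanishing of $\Tor_1^S(Y,\cW)$ says that, in high degree, every $f\in\cW^{N_1}$ with $\cB f=0$ lies in the image of $Z\otimes_S\cW$.

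\emph{The elliptic part.} It remains to show that $\cA:\cW^{N_0}\to Z\otimes_S\cW$ is onto. This means that $H\otimes_S\cW=0$ for $H=Z/\cA S^{N_0}$. At a real point $\xi\ne0$ the module $Z$ is locally a direct summand of $S^{N_1}$ with fiber $\ker\cB(\xi)=\operatorname{im}\cA(\xi)$. By Nakayama's lemma, the localization of $H$ at $\xi$ is zero. Hence $H$ is annihilated by homogeneous polynomials $e_1,\dots,e_r$ with no common real zero other than the origin, and we may take them of the same positive degree. Let $\bar e_j$ have the conjugate coefficients. Then $L=\sum_je_j\bar e_j$ is elliptic and annihilates $H$. By Theorem~\ref{thm:elliptic}, $L\cW=\cW$, and so $H\otimes_S\cW=0$. This proves \eqref{eq:exact}.
\end{proof}

\begin{remark}[operators of constant rank over $\Cplx$]
Suppose that $\cA(\xi)$ has the same rank $r$ for all $\xi\in\Cplx^n\setminus\{0\}$. As in \cite{ARS}, let $\cB(\xi)f$ be the list of the exterior products of $f$ with any $r$ columns of $\cA(\xi)$. Then $\ker\cB(\xi)=\operatorname{im}\cA(\xi)$ for all complex $\xi\ne0$, so Theorem~\ref{thm:systems} applies to $\cA$.
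\end{remark}

\begin{remark}[the elasticity complex]
In general $k_0$ cannot be taken to be zero. For the elasticity complex in $\R^3$ the exact range is as follows.

For the symmetric gradient the estimate with $k=0$ is Korn's inequality. Its constant is at least of order $1/\eps$ on $(0,1)\times(0,\eps)^2$, as the field $(-2x_1x_2,x_1^2,0)$ shows. For $k\ge1$ the estimate holds pointwise with $v=w$. The divergence of symmetric matrix fields is covered by Theorem~\ref{thm:elliptic} for all $k\ge0$.

For the remaining operator we follow the classical derivation of Beltrami's stress functions, with $\curl$ and the divergence acting on rows. Let $\Sigma\in W^{k,p}(\Omega)^{3\times3}$ be symmetric and solenoidal. By Theorem~\ref{thm:free}, $\Sigma=\curl U$. The symmetry of $\Sigma$ means that $U^\top-(\tr U)I$ is solenoidal, so by the same theorem this field equals $\curl V$. A direct computation gives $\Sigma=\curl(\curl\operatorname{sym}V)^\top$, and $|V|_{k+2,p,\Omega}\le C|\Sigma|_{k,p,\Omega}$ for all $k\ge0$. Thus, among all these constants of the elasticity complex, only Korn's degenerates on thin convex domains.
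\end{remark}

\end{document}
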